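# A metal–insulator transition in disordered graphene monolayers with spin–orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graphene monolayer with independent disorder on every site can have a true metallic phase without breaking time reversal. The model has Kane–Mele spin–orbit coupling and an arbitrarily small area fraction of strongly disordered stripes, laid on a random grid with power-law spacings. For box disorder the spectrum is purely absolutely continuous in an explicit window of energies. In this window we find the exact exponent of the two-terminal conductance. The conductivity of a square sample diverges as a power of its size when the wider stripes run along the current. At high energy, and at all energies for strong box disorder, the spectrum is pure point and the conductance decays exponentially.

---

A transistor needs a channel that a gate can switch off, and clean graphene has no off state. Hilke [1] proposed that disorder could supply one while leaving a metallic window of Fermi energies. The evidence was numerical: for moderate on-site disorder, the localization length of a ribbon grew faster than its width. Here we prove that a metallic window exists in the thermodynamic limit once spin–orbit coupling and random stripes are added. The system leaves this phase when either the energy or the disorder is raised.

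We label the cells of the honeycomb lattice by $(i,j)\in\mathbb Z^2$, with distances in the maximum norm, and its sites by $n,m$. The Hamiltonian is

$$H=H_0+H_R+\sum_n\varepsilon_nP_n,\qquad \varepsilon_n=V_n+1_{\mathcal S}(n)\,U_n, \tag{1}$$

where $P_n$ projects on the two spin states at $n$. The Kane–Mele Hamiltonian $H_0$ [2] has hopping $t$ and intrinsic spin–orbit coupling $\lambda\ne0$. It consists of two Haldane models with Chern numbers $\pm1$ and has a gap $(-\Delta,\Delta)$, with $\Delta=3\sqrt3|\lambda|$ for small $\lambda$. The term $H_R$ is the nearest-neighbor Rashba coupling, of strength $\lambda_R$. All hoppings have range one, and $H$ commutes with time reversal $\tau$, where $\tau^2=-1$.

As in Ref. [1], the $V_n$ are independent and either box distributed on $[-V/2,V/2]$ or equal to $\pm V/\sqrt{12}$. The $U_n$ are independent and uniform on $U\le|u|\le2U$. They act only on a set $\mathcal S$ of *covered* cells, which models stripes of adsorbates. The other cells are *bare*.

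To build $\mathcal S$, cut the plane into columns and rows by two independent stationary renewal processes. The widths $w$ and heights $h$ satisfy

$$\Pr(w\ge k)=k^{-\alpha_x},\qquad \Pr(h\ge k)=k^{-\alpha_y},\qquad \alpha_x,\alpha_y>1 .$$

Fix $0<f\le1/2$. In each rectangle of the grid, cover the lowest $\lfloor fh\rfloor$ lines of cells if $h\ge w$, and the rightmost $\lfloor fw\rfloor$ lines if $h<w$. The covered fraction is at most $f$. The potential is scalar, stationary and ergodic, and $\langle\varepsilon_n\varepsilon_m\rangle=0$ for $n\ne m$.

The device is the restriction $H_\Lambda$ of $H$ to $\Lambda=[-L,2L)\times[0,W)$. Two metal contacts lie on the regions $i<0$ and $i\ge L$, with projections $\chi_1$ and $\chi_2$, and add a self-energy $-i\Gamma$ there. With $\chi=\chi_1+\chi_2$, the conductance in units of $e^2/h$ is

$$G=\operatorname{Tr}T^\dagger T,\qquad T=2\Gamma\chi_2\,\mathcal G\,\chi_1,\qquad \mathcal G=(E-H_\Lambda+i\Gamma\chi)^{-1}.$$

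Here $\|T\|\le1$, because $T$ is a block of the scattering matrix. The conductivity is $\sigma=GL/W$ up to a geometric factor.

The original model of Ref. [1] is not expected to have a transition. Later simulations attribute the observed trend to finite size [3–5]. A recent preprint gives a proof of pure point spectrum at every disorder strength on the square lattice, and a companion obtains absolutely continuous (ac) spectrum in three or more dimensions [6]. With spin–orbit coupling a two-dimensional metal is expected [7], but index arguments force only one energy at which localization fails [8]. Spectrum of ac type is known at straight edges of quantum spin Hall insulators [9], and topological edge spectrum has been studied along prescribed curved interfaces [10]. We know of no earlier proof of ac spectrum for a time-reversal-symmetric ergodic Hamiltonian on a planar lattice with independent disorder on every site.

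Our construction turns such an interface into a property of a homogeneous random medium. Its geometry parallels the coexisting robust percolation clusters of Häggström and Mester [11], and transport by rare layers is known from sliding phases [12]. Put

$$\Delta'=\Delta-\|H_R\|-V/2 .$$

**Theorem.** *There are constants $U_*,V_*,E_0$, depending only on $H_0$ and $H_R$, such that the following holds almost surely for $U\ge U_*$.*

*(a) If $\Delta'>0$, the ac spectrum of $H$ contains $I=(-\Delta',\Delta')$. For box disorder with $V>0$, the spectrum in $I$ is purely ac.*

*(b) Let $0<\Gamma<\Delta'$, $p>0$, $L=\lceil W^p\rceil$ and $b=1-p\alpha_y/\alpha_x$. For almost every $E$ with $|E|<\Delta'-\Gamma$, as $W\to\infty$,*

$$G=W^{\,b+o(1)}\quad\text{if } b>0,\qquad G\le e^{-W^c}\ \text{ for some } c>0\quad\text{if } b<0. \tag{2}$$

*(c) The spectrum is pure point for $|E|>V/2+E_0$. For box disorder with $V\ge V_*$ it is pure point at all energies. At each such energy, $\langle G^{1/4}\rangle\le C(LW)^2\,2^{-L}$.*

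***Edge channels and their parity:*** In the proofs of (a) and (b) we take $U\ge\|H_0\|+\Delta$ and $|E|\le\Delta'-\delta$, with $\delta>0$. Apart from the purity statement, the values of $V_n$ and $U_n$ are arbitrary within their ranges.

We use operators of Callias type [13],

$$K=H-E+is,$$

where $s$ is a bounded real function of the cell. Below, $H$ may have a different stripe pattern, weakened hoppings or a restricted domain. In every case $\tau K\tau^{-1}=K^\dagger$.

Fix $c_0>0$. A square of cells is *good* if $\|K\phi\|\ge c_0\|\phi\|$ for every $\phi$ supported in it. There are two sufficient conditions.

- **(A)** The square is entirely covered, or entirely bare and not adjacent to a boundary or weakened bond, and $\|s\|_\infty\le\delta-c_0$. In the bare case the gap of $H_0$ gives $\|(H-E)\phi\|\ge\delta\|\phi\|$. In the covered case the same bound follows from $|U_n|\ge U$.
- **(B)** The function $s$ is constant on the square, with $|s|\ge c_0$. Then $|\operatorname{Im}\langle\phi,K\phi\rangle|\ge c_0\|\phi\|^2$.

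**Lemma 1.** *There are $R,\kappa,C$, depending only on $c_0$ and the size of the hoppings, with the following property. Let $B$ contain every square of side $R$ that is not good. If $F$ is $\kappa$-Lipschitz and bounded above, then*

$$\|e^F\psi\|\le C\|e^FK\psi\|+C\|1_Be^F\psi\| . \tag{3}$$

*Proof.* Choose $\theta_k$ with $\sum_k\theta_k^2=1$, each supported in a square of side $R$, with bounded overlap and Lipschitz constant $C/R$. Then $\sum_k\|[K,\theta_k]\phi\|^2\le CR^{-2}\|\phi\|^2$. The good squares therefore contribute

$$\sum_{\rm good}\|\theta_k\phi\|^2\le2c_0^{-2}\left(\|K\phi\|^2+CR^{-2}\|\phi\|^2\right),$$

and the others contribute at most $\|1_B\phi\|^2$. Taking $R$ large gives (3) for $F=0$. Apply this to $\phi=e^F\psi$, use $\|[K,e^F]\psi\|\le C\kappa\|e^F\psi\|$, and take $\kappa$ small. ∎

If $B$ is finite, (3) shows that $K$ has closed range and a finite-dimensional kernel. Since $\ker K^\dagger=\tau\ker K$, the operator is Fredholm.

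The parity of $\dim\ker K$ is constant along norm-continuous paths of such operators [14]. Indeed, the antilinear map $\tau K$ squares to $-K^\dagger K$. Each positive eigenvalue of $K^\dagger K$ thus has even multiplicity, and eigenvalues leave zero in pairs.

**Lemma 2.** *Let the covered set be $\{i<0\}$, and let $s=\pm\eta\operatorname{sgn}j$ with $0<\eta<\delta$ and $\operatorname{sgn}0=1$. Then $\dim\ker K$ is odd. The same holds with $i$ and $j$ exchanged.*

*Proof.* The two signs give adjoint operators, so take the plus sign. Continuously switch off $V_n$, $H_R$ and the bonds across the interface, and decrease $\eta$ to a small positive value. Squares away from the interface satisfy (A), and all but finitely many of the others satisfy (B). The parity is therefore unchanged.

The covered half is now decoupled and invertible. On the bare half, spin is conserved and $\tau K_\downarrow\tau^{-1}=K_\uparrow^\dagger$. Hence $\dim\ker K\equiv\operatorname{ind}K_\uparrow \pmod 2$.

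Let $\hat H$ be the half-plane Haldane Hamiltonian and $P=1_{j\ge0}$. Then

$$K_\uparrow=\left(Pe^{2\pi i\Theta_\eta(\hat H)}+1-P\right)(\hat H-E-i\eta),\qquad \Theta_\eta(E')=\frac1\pi\operatorname{arccot}\frac{E'-E}{\eta},$$

and the last factor is invertible.

We use the bulk–edge theorem [15, 8]. Let $\Theta$ be smooth, equal to $1$ below the gap and $0$ above it, with $\Theta'$ supported in the gap. The theorem states that $[P,e^{2\pi i\Theta(\hat H)}]$ is compact, and that the index of $Pe^{2\pi i\Theta(\hat H)}P+1-P$ equals the Chern number up to sign.

For small $\eta$ we can choose $\Theta$ with $\|e^{2\pi i\Theta}-e^{2\pi i\Theta_\eta}\|_\infty<1$. The operator $Pe^{2\pi i\Theta(\hat H)}+1-P$ is unitary modulo compact operators, so a perturbation of norm less than one preserves its index. Thus $\operatorname{ind}K_\uparrow=\pm1$. ∎

***Extended states:*** We call a row or column a *block*. On an axis with exponent $\alpha$, the following hold almost surely for each $\nu>0$ and all large $r$.

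- **(F1)** Each of $[r,2r]$ and $[-2r,-r]$ contains a whole block of size at least $r^{1/\alpha-\nu}$. No block meeting $[-2r,2r]$ exceeds $r^{1/\alpha+\nu}$.
- **(F2)** For fixed $0<\gamma<1/\alpha$, the interval $[0,r]$ contains $r^{1-\gamma\alpha+o(1)}$ blocks of size at least $r^\gamma$.

By the law of large numbers, these intervals hold a number of blocks proportional to $r$. The lower bound in (F1) and the count in (F2) then follow from Chernoff's bound and the Borel–Cantelli lemma. The upper bound in (F1) follows from $\sum_k k^{-1-\alpha\nu/2}<\infty$.

**Lemma 3.** *Almost surely there is an infinite path of bare cells going right and down, and an infinite path of covered cells going left and up. Each takes infinitely many steps in both of its directions. For some $c,\beta>0$, all cells within distance $c|z|^\beta$ of a distant point $z$ on either path are of the same kind as $z$.*

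*Proof.* Start in a rectangle with $h\ge w$ and $\lfloor fh\rfloor\ge1$. Its row consists of a covered lower band and a bare upper band, and these continue until a column wider than $h$ is met.

Follow the center of the bare band to the right. The first wider column is entered from the left, where it is bare. Go to the center of its bare band and turn down. That band continues until a row at least as large as the column is met. This row is entered from above, where it is bare. Go to the center of its bare band, turn right, and repeat.

The covered path is built in the same way, going left and up. It enters wider columns from the right and larger rows from below, where they are covered.

Along either path, the size of the block being followed never decreases. It is at least the size of every block already passed. A band in a block of size $k$ has thickness at least $\lfloor fk\rfloor$, and each corner lies at the center of both adjoining bands.

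Let $|z|=r$ be large, and fix $0<\beta<1/\max(\alpha_x,\alpha_y)$. By (F1), the path has passed a block of size at least $(r/8)^\beta$ when it first reaches distance $r/2$. All bands followed from then on have thickness at least a constant times $r^\beta$. This gives the stated neighborhood of $z$. ∎

Start both paths on the same vertical line, which we may call $i=0$, and join them by a finite segment. Put $s=\eta$ above the resulting curve and $s=-\eta$ on and below it. Let $\partial$ be the set of cells having a neighbor with the opposite value of $s$. It lies within distance two of the curve.

We claim that $\dim\ker K$ is odd for every $0<\eta<\delta$. There are two deformations.

1. Interpolate linearly between $1_{\mathcal S}$ and $1_{i<0}$. The two patterns agree near the distant parts of both paths. Distant squares that meet $\partial$ thus satisfy (A), while squares that miss $\partial$ satisfy (B).
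2. Interpolate linearly between $s$ and $\eta\operatorname{sgn}j$. Squares away from the line $i=0$ satisfy (A), and all but finitely many of the others satisfy (B).

Lemma 2 proves the claim. Consequently there is a unit vector $\psi$ with

$$(H-E)\psi=-is\psi,\qquad \|(H-E)\psi\|=\eta. \tag{4}$$

Now apply Lemma 1 to $H-E$, with $c_0=\delta$ and $F=-\kappa\operatorname{dist}(\cdot,\partial)$. Take for $B$ the union of the squares that contain both kinds of cell. The weight $\rho=1_Be^F$ does not depend on $\eta$ or $E$. By Lemma 3 it is square summable:

$$\sum_x\rho(x)^2\le C\sum_{z\in\partial}e^{-\kappa\operatorname{dist}(z,B)}<\infty .$$

Take the imaginary part of the inner product of (4) with $s\psi/\eta$. The commutator $[s/\eta,H]$ is supported on $\partial$, so (3) gives

$$\eta=\tfrac12\left|\langle\psi,[s/\eta,H]\psi\rangle\right|\le C\|1_\partial\psi\|^2\le C'\left(\eta^2+\|\rho\psi\|^2\right).$$

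Hence $\|\rho\psi\|^2\ge c\eta$ for small $\eta$. On the other hand, $\|(H-E-i\eta)\psi\|^2=2\eta^2$ implies

$$\|\rho\psi\|^2\le2\eta^2\,\|\rho(H-E-i\eta)^{-1}\|_{\rm HS}^2 .$$

The finite measure $\mu(X)=\operatorname{Tr}\rho\,1_X(H)\rho$ therefore satisfies

$$\int\frac{\eta\,d\mu(E')}{(E'-E)^2+\eta^2}\ge \frac c2 \tag{5}$$

for all small $\eta$ and all $|E|\le\Delta'-\delta$. As $\eta\to0$, the left side converges almost everywhere to $\pi$ times the ac density of $\mu$. Since $\delta$ is arbitrary, this proves the first part of (a). The argument is in the spirit of Refs. [9, 10].

For purity we adapt the idea of Jakšić and Last [16] to Kramers pairs. Let $g_{nm}$ be the $2\times2$ blocks of $(H-z)^{-1}$. Time reversal makes $g_{mn}$ the adjugate of $g_{nm}$. Thus $g_{nn}$ is a scalar and $g_{nm}g_{mn}=\det g_{nm}$. Adding $u$ to $\varepsilon_m$ changes these blocks to

$$g'_{mn}=\frac{g_{mn}}{1+ug_{mm}},\qquad g'_{nn}=g_{nn}-\frac{u\det g_{nm}}{1+ug_{mm}} . \tag{6}$$

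The two spin states at a site generate orthogonal cyclic subspaces. On each of them this change is a perturbation of rank one.

For nearest neighbors, $\det g_{nm}\sim(t^2+\lambda_R^2)/z^4$ at large $z$. This function is of bounded type and not identically zero, so its boundary values are finite and nonzero almost everywhere.

Suppose that $\operatorname{Im}g_{mm}(E+i0)>0$. By (6) this property does not depend on $V_m$. As $V_m$ varies, $g_{nn}(E+i0)$ moves on a nondegenerate circle in the closed upper half-plane, so it is real for at most one value. For box disorder, Fubini's theorem now shows that positivity passes from each site to its neighbors for almost every energy and realization.

By (5), for almost every $E\in I$ some site has $\operatorname{Im}g_{nn}>0$. Hence every site does. The singular spectral measure at $n$ in $I$ is then carried by a Lebesgue null set that does not depend on $V_n$. Averaging a rank-one spectral measure over $V_n$ gives an ac measure [17], so this set has zero weight almost surely. This completes (a).

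***Scaling behavior:*** Choose $\delta>\Gamma$. We first exclude very narrow resonances. Let $d=\operatorname{dist}(E,\operatorname{spec}H_\Lambda)$. For a unit vector $\phi$, put $y=\|\mathcal G^{-1}\phi\|$. The imaginary part of $\langle\phi,\mathcal G^{-1}\phi\rangle$ gives $\Gamma\|\chi\phi\|^2\le y$, and hence $d\le y+\sqrt{\Gamma y}$.

There are $O(W^{p+1})$ eigenvalues, so the energies with $d<W^{-p-3}$ have measure $O(W^{-2})$. By Borel–Cantelli, for almost every $E$ and all large $W$,

$$\|\mathcal G\|\le W^q,\qquad q=2p+7. \tag{7}$$

Put $\gamma_\pm=p/\alpha_x\pm\nu$ with $\nu$ small. By (F1), no column meeting $\Lambda$ is wider than $W^{\gamma_+}$, and $[L/4,L/2]$ contains a column of width at least $W^{\gamma_-}$.

For the lower bound, let $b>0$. Take a row inside $\Lambda$ of height at least $W^{\gamma_+}$. No column interrupts its two bands. Let $j_0$ be its lowest bare line, and let $H^\flat$ be the Hamiltonian on the plane with covered set $\{j<j_0\}$ and the same $V_n,U_n$. Extend $\chi_1,\chi_2$ to half-planes and set

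$$K=H^\flat-E+i\Gamma(\chi_1-\chi_2).$$

Deforming $\chi_1-\chi_2$ linearly to $-\operatorname{sgn}i$ leaves all but finitely many squares good. By Lemma 2, $K$ has a unit null vector $\psi$. The identity $\operatorname{Im}\langle\psi,K\psi\rangle=0$ gives $\|\chi_1\psi\|=\|\chi_2\psi\|$.

Every square that is not good meets the segment $Z=[0,L)\times\{j_0\}$. Applying (3) with $F=\kappa\min(\operatorname{dist}(\cdot,Z),\ell)$ shows that the part of $\psi$ at distance at least $\ell$ from $Z$ has norm at most $Ce^{-\kappa\ell}$.

Let $\phi$ be the restriction of $\psi$ to the cells of $\Lambda$ with $|j-j_0|<\lfloor fW^{\gamma_+}\rfloor$. On these cells $H^\flat$ and $H$ have the same potential. Therefore

$$\phi=2i\Gamma\,\mathcal G\chi_1\phi+\mathcal G\xi,\qquad \|\xi\|\le e^{-W^c},$$

where $\xi$ comes from the truncation. By (7), $v=\chi_1\phi$ has norm at least $cW^{-q}$. Also $\chi_2\phi=iTv+\chi_2\mathcal G\xi$, so

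$$\|Tv\|\ge(1-o(1))\|v\|,$$

uniformly in the row. Different rows give vectors $v$ with disjoint supports. Counting the rows by (F2), we obtain $G\ge W^{\,b-\alpha_y\nu+o(1)}$.

For the upper bound, take a column in $[L/4,L/2]$ of width at least $W^{\gamma_-}$. Let $i_0$ be the center of its covered band. The band is interrupted only by rows at least as large as the column. Let $N$ be the number of such rows meeting $\Lambda$. If $b>0$, then $N\le W^{\,b+\alpha_y\nu+o(1)}$ by (F2). If $b<0$, then $N=0$ by (F1).

Apply Lemma 1 to $K=-\mathcal G^{-1}$ with $F=-\kappa|i-i_0|$, and let $\ell=W^\nu$. In the strip $|i-i_0|\le\ell$, condition (A) fails only near the $2N$ horizontal interfaces and the two edges of the sample. It holds throughout the strip if $N=0$. We may thus take $B$ to have at most $CN\ell$ cells in this strip.

Consider $\psi=\mathcal G\chi_1v$. It vanishes on those cells for all $v$ in a subspace of codimension at most $CN\ell$. The source $K\psi=-\chi_1v$ is at distance at least $L/4$ from $i_0$. For $v$ in this subspace, (3) and (7) give

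$$\|1_{|i-i_0|\le1}\psi\|\le CW^qe^{-\kappa\ell}\|v\| .$$

Current conservation, $\operatorname{Im}\langle1_{i\ge i_0}\psi,K\psi\rangle=0$, bounds $\Gamma\|\chi_2\psi\|^2$ by a constant times the square of the left side. Since $\|T\|\le1$, it follows that

$$G\le CN\ell+e^{-W^c}.$$

This proves (2) for $b<0$. Letting $\nu\to0$ in the two bounds proves it for $b>0$.

***Localization:*** We use the fractional moment method [18], with the stripe pattern held fixed. Let $g$ be the resolvent of $H$, or of $H_\Lambda-i\Gamma\chi$, at $z=E+i\eta$ with $\eta>0$. The first formula in (6) holds in both cases. As a function of $\varepsilon_n$, the block $g_{nm}$ is therefore a fixed matrix divided by $\varepsilon_n-\zeta$, for some complex $\zeta$.

Suppose that $|u|\le u_0$ and that $u$ has density at most $1/u_0$. For all complex $z'$ and $\zeta$,

$$\left\langle\frac{|u-z'|^{1/2}}{|u-\zeta|^{1/2}}\right\rangle\ge c\,u_0^{1/2}\left\langle\frac1{|u-\zeta|^{1/2}}\right\rangle . \tag{8}$$

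To see this, note that $|u-z'|\ge u_0/4$ with probability at least $1/2$. The left side is thus at least $\frac14u_0^{1/2}(u_0+|\zeta|)^{-1/2}$. The average on the right is at most $C(u_0+|\zeta|)^{-1/2}$, as one sees by treating $|\zeta|\ge2u_0$ and $|\zeta|<2u_0$ separately.

Put $\Phi(n)=\langle\|g_{nm}\|^{1/2}\rangle$ and $M=\sup_n\sum_{n'\ne n}\|H_{nn'}\|^{1/2}$. Write $z_n=z$ in the plane and $z_n=z+i\Gamma\chi(n)$ in the device. The equation for the resolvent gives

$$\left\langle|\varepsilon_n-z_n|^{1/2}\|g_{nm}\|^{1/2}\right\rangle\le\delta_{nm}+M\max_{n'\sim n}\Phi(n').$$

The left side is at least $2M\Phi(n)$ in each of three cases:

- $n$ is covered and $U\ge U_*$, by (8) for $U_n$;
- the disorder is box distributed and $V\ge V_*$, by (8) for $V_n$;
- $n$ is bare and $|E|\ge V/2+E_0$, where $E_0=4M^2$.

Under either hypothesis of (c), one of these applies at every site. Since $\Phi$ is bounded for $\eta>0$, iteration gives

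$$\Phi(n)\le M^{-1}2^{-\operatorname{dist}(n,m)},$$

uniformly in $\eta$. Summing over the contact sites and using Fatou's lemma gives the bound on $\langle G^{1/4}\rangle$.

The same estimate shows that $\sum_m\|g_{nm}\|^2$ stays finite as $\eta\to0$, for almost every energy in the region and almost every realization. By the Simon–Wolff criterion [17], the spectral measure in this region is then almost surely pure point at every site whose potential has a density.

For box disorder this includes all sites. For binary disorder it includes the covered sites, which suffices. An invariant subspace orthogonal to all of them is supported on bare sites, so its spectrum lies in $|E|\le\|H_0+H_R\|+V/2<V/2+E_0$. This proves (c).

The theorem settles, for the model (1), the scaling test used in Ref. [1]. There the localization length is also estimated by the length $L_H$ at which the conductance falls to order one. In the metallic window, (2) places this crossover at

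$$L_H=W^{\alpha_x/\alpha_y+o(1)} .$$

For $\alpha_x>\alpha_y$ the ratio $L_H/W$ diverges, and a square sample has

$$\sigma=L^{\,1-\alpha_y/\alpha_x+o(1)}\to\infty .$$

The spectrum extends at least to $\pm2U$, since the $\varepsilon_n$ are diagonal elements of $H$. For large $U$ it therefore reaches the localized region on both sides of $I$. There the conductivity of the same sample vanishes exponentially, so the on/off ratio grows exponentially with the size.

The result has limits. It does not establish a transition in the model without spin–orbit coupling and stripes. The stripe pattern has correlations that do not decay along the two axes. Finite samples conduct anisotropically: for $\alpha_x<\alpha_y$, (2) shows that a square sample is blocked even though the spectrum is ac. The metallic window contains the Dirac point, unlike the one proposed in Ref. [1]. Finally, we locate the mobility edges only within $\Delta'\le|E|\le V/2+E_0$.

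In summary, spin–orbit coupled graphene with an arbitrarily small fraction of random stripes has a metallic phase that survives independent disorder on every site. For box disorder all states in an explicit energy window are extended, and the conductance follows an exact power law. Raising the energy or the disorder turns this metal into an Anderson insulator.
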